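\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\Om}{\mathcal{O}^{-}_{f}}
\newcommand{\Op}{\mathcal{O}^{+}_{f}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\title{On the Julia set of a quasimeromorphic mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textbf{Abstract.} Warren proved that the Julia set of a quasimeromorphic mapping of transcendental type with a pole is infinite, perfect and invariant, and that it lies in the closure of every infinite backward orbit. In the hardest case, his proof relies on the potential-theoretic iteration theory of Bergweiler, Nicks and Sixsmith. We give a short direct proof of the whole theorem. It produces points of the Julia set by pulling back balls with bounded degree and comparing volumes, and it uses no capacity, no Hausdorff measure and no earlier result from iteration theory.
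\end{quote}

\section{Introduction}

Quasimeromorphic mappings take the place of meromorphic functions in $\R^d$, $d\geq 2$. Their iterates usually have unbounded dilatation, so Montel's theorem does not apply to them. Following Sun and Yang \cite{SY}, one therefore defines the Julia set by asking that forward orbits of neighbourhoods cover almost all of $\Rh^d=\R^d\cup\{\infty\}$. Theories of this kind were developed by Bergweiler \cite{B2} for self-maps of $\Rh^d$, by Bergweiler and Nicks \cite{BN} for entire mappings, by Nicks and Sixsmith \cite{NS} for self-maps of punctured space, and by Warren \cite{W} for mappings with poles.

Let $f:\R^d\to\Rh^d$ be quasimeromorphic and of transcendental type, which means that $f$ has no limit at $\infty$. For $x\in\Rh^d$, and for sets $U$ on which all iterates are defined, write
\[
\Om(x)=\bigcup_{n\geq 0}f^{-n}(x),\qquad \Op(U)=\bigcup_{n\geq 0}f^{n}(U).
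\]
The exceptional set $E(f)$ consists of the points $x$ for which $\Om(x)$ is finite.

\begin{defn}[\cite{W}]\label{def}
If $f$ has a pole, then its Julia set $J(f)$ consists of $\overline{\Om(\infty)}$ together with every other point $x$ such that $\Rh^d\setminus\Op(U)$ is finite for each neighbourhood $U$ of $x$ that is disjoint from $\overline{\Om(\infty)}$.
\end{defn}

All closures are taken in $\Rh^d$. Our purpose is to give a simple proof of the main theorem of \cite{W}.

\begin{thm}[Warren]\label{main}
For every quasimeromorphic mapping $f:\R^d\to\Rh^d$ of transcendental type that has a pole, $J(f)$ has the following properties.
\begin{description}
\item[(i)] $J(f)$ is infinite.
\item[(ii)] $J(f)$ is perfect.
\item[(iii)] A point $x\in\R^d$ lies in $J(f)$ exactly when $f(x)$ does. In particular, $J(f)\setminus\Om(\infty)$ is completely invariant.
\item[(iv)] If $x\in\Rh^d\setminus E(f)$, then $J(f)\subset\overline{\Om(x)}$.
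\item[(v)] If $x\in J(f)\setminus E(f)$, then $J(f)=\overline{\Om(x)}$.
\item[(vi)] If an open set $U\subset\Rh^d$ meets $J(f)$ and $x\in\Rh^d\setminus E(f)$, then $f^k(w)=x$ for some $w\in U$ and some $k\geq 1$.
\end{description}
\end{thm}

The difficult case is the one in which $\Om(\infty)$ is finite. Warren treats it by applying the results of \cite{NS} to an iterate of $f$. Those results are obtained, following \cite[Section~3]{BN}, by way of a second Julia set defined in terms of capacity. That set is shown to be non-empty using an estimate for averaged counting functions \cite[Theorem~3.2]{B2}. It is then identified with the first by proving that infinite backward orbits have closures of positive capacity. This takes H\"older continuity, a lower bound for a Hausdorff measure with logarithmic gauge, and a theorem of Wallin. For the points of $\Om(\infty)$, Warren also invokes a theorem of \cite{NS} on the components of the Julia set, which rests on the fast escaping set.

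We replace all of this by one observation. A non-normal family of $K$-quasimeromorphic mappings has islands of degree at most $D$, where $D$ depends only on $d$ and $K$ (Lemma~\ref{islands}). Near infinity, on the other hand, $f$ has as many such islands as we like, say $m$ in each ring. After $n$ steps, some island has volume $O(m^{-n})$, degree at most $D^n$ and dilatation at most $K^n$. If $m>(KD)^{d-1}$, then Morrey's inequality forces its central part to have small diameter, and this yields a point of $J(f)$.

The theorems of Rickman and Miniowitz that we quote also underlie the earlier proof. That proof gives the positive capacity of the closures of infinite backward orbits as a by-product, which we neither use nor recover. From \cite{BN,NS} we retain the rescalings $f(rx)/s$ and the idea of counting chains of covering relations. The use of rescaling to find islands comes from Bergweiler's proof of the Ahlfors five islands theorem \cite{B1}. Finding small inverse branches by comparing areas is a familiar device in holomorphic dynamics; see \cite{Ly,BD}.

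Section~2 contains the quoted results, three lemmas on islands and a description of $J(f)$ by backward orbits. Part (i) of Theorem~\ref{main} is proved in Section~3, and the remaining parts are deduced in Section~4.

\section{Preliminary results}

\subsection{Quasiregular and quasimeromorphic mappings}

A continuous mapping $F\in W^{1,d}_{\mathrm{loc}}(\Omega,\R^d)$ on a domain $\Omega\subset\R^d$ is $K$-quasiregular if
\[
K^{-1}\max_{|v|=1}|F'(x)v|^d\leq\det F'(x)\leq K\min_{|v|=1}|F'(x)v|^d\quad\text{a.e.}
\]
A mapping into $\Rh^d$ is $K$-quasimeromorphic if it is locally $K$-quasiregular after composition with a suitable M\"obius map. It is quasimeromorphic if this holds for some $K\geq1$.

We use the following basic facts freely; see \cite{R2}. Non-constant quasimeromorphic mappings are open, discrete and sense-preserving, so the topological degree counts preimages with positive integer multiplicities. A locally uniform limit of $K$-quasimeromorphic mappings is $K$-quasimeromorphic, possibly constant. A composition of $n$ mappings that are $K$-quasiregular is $K^n$-quasiregular. If $F$ is quasiregular on $V$, then
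\begin{equation}\label{area}
\int_V\det F'(x)\,dx=\int_{\R^d}\card\big(V\cap F^{-1}(y)\big)\,dy.
\end{equation}

We write $B(x,r)$ for an open ball and $A(r,s)=\{x:r<|x|<s\}$. Normality refers to the spherical metric. It is a local property, and a finite union of normal families is normal. Part (a) below is due to Rickman \cite{R1}. Parts (b) and (c), the analogues of Montel's theorem and Zalcman's lemma, are due to Miniowitz \cite[Theorem~4 and Lemma~1]{M}.

\begin{thm}\label{RM}
There is an integer $q=q(d,K)$ for which the following hold.
\begin{description}
\item[(a)] A $K$-quasimeromorphic mapping that omits $q$ values is constant if its domain is $\R^d$, and has a limit at $\infty$ if its domain is $A(R,\infty)$.
\item[(b)] A family of $K$-quasimeromorphic mappings on a domain is normal if its members omit the same $q$ values.
\item[(c)] If a sequence $(F_k)$ of $K$-quasimeromorphic mappings on $B(0,1)$ is not normal, then there are $a_k\in B(0,1)$ and $\rho_k>0$ such that a subsequence of $F_k(a_k+\rho_kz)$ converges locally uniformly on $\R^d$ to a non-constant $K$-quasimeromorphic mapping.
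\end{description}
\end{thm}

\subsection{Islands of bounded degree}

Let $F$ be quasimeromorphic and let $U\subset\R^d$ be a domain. An \emph{$N$-island of $F$ over $U$} is a bounded domain $V$ such that $F:V\to U$ is proper and at most $N$-to-one. In this case $F(V)=U$, since $F(V)$ is both open and closed in $U$. If $U'\subset U$ is a domain, then each component of $V\cap F^{-1}(U')$ is an $N$-island over $U'$.

The first lemma is a standard form of Hurwitz's theorem; compare \cite[Lemma~2]{M}.

\begin{lem}\label{hurwitz}
Let $K$-quasimeromorphic mappings $g_k$ converge locally uniformly on a domain to a non-constant mapping $g$ that takes the value $y\in\R^d$. Then there are $N$ and $\eta>0$ such that $g_k$ has an $N$-island over $B(y,\eta)$ for all large $k$.
\end{lem}

\begin{proof}
As $g$ is discrete, there are $\eta>0$ and a ball $G$ about a preimage of $y$ such that $g$ is finite on $\overline G$ and $|g-y|\geq2\eta$ on $\partial G$. For large $k$ we have $|g_k-g|<\eta$ on $\overline G$. Then each $w\in B(y,\eta)$ lies outside $g_k(\partial G)$, and homotopy invariance gives $\deg(g_k,G,w)=\deg(g,G,y)=:N\geq1$. So $w$ has at least one and at most $N$ preimages in $G$, and any component of $G\cap g_k^{-1}(B(y,\eta))$ is an $N$-island.
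\end{proof}

For integers $l\geq0$, let $S_l$ denote the sphere $\{x:|x|=2^l\}$.

\begin{lem}\label{islands}
There is an integer $D=D(d,K)\geq3$ with the following property. Every non-normal family of $K$-quasimeromorphic mappings on a domain has a member that, for some $l\in\{1,\dots,q\}$, has a $D$-island over $B(y,|y|/D)$ for every $y\in S_l$.
\end{lem}

\begin{proof}
Suppose that for each $k\geq3$ there is a counterexample $\mathcal F_k$ with $D=k$. After translating, dilating and restricting the variable, we may assume that $\mathcal F_k$ is defined on $B(0,1)$ and is not normal on $B(0,1/k)$. By Theorem~\ref{RM}(b), the members with $|F|\leq2$ on $B(0,1/k)$ form a normal family there, as do those with $|F|\geq1$. So some $F_k\in\mathcal F_k$ satisfies neither bound, and then the sequence $(F_k)$ is not normal.

For $1\leq l\leq q$, choose $y_{l,k}\in S_l$ such that $F_k$ has no $k$-island over $B(y_{l,k},2^l/k)$. Pass to a subsequence along which $F_k(a_k+\rho_kz)\to g(z)$ as in Theorem~\ref{RM}(c), and $y_{l,k}\to y_l\in S_l$ for each $l$. By Theorem~\ref{RM}(a), $g$ takes one of the values $y_l$. Lemma~\ref{hurwitz} now gives $N$ and $\eta$ such that $F_k$ has an $N$-island over $B(y_l,\eta)$ for all large $k$. This is a contradiction as soon as $k\geq N$ and $B(y_{l,k},2^l/k)\subset B(y_l,\eta)$.
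\end{proof}

The next lemma is a version of a classical estimate for condensers; see \cite[Section~5]{MRV}. We derive it from Morrey's inequality \cite[Theorem~7.10]{GT} in the following form. If $G\subset\R^{d-1}$ is bounded and open, and $u\in W^{1,d}(G)$ is continuous with compact support, then
\begin{equation}\label{morrey}
\sup|u|^{d-1}\leq c_0\,(\vol_{d-1}G)^{1/d}\Big(\int_G|\nabla u|^d\Big)^{(d-1)/d},
\end{equation}
where $c_0$ depends only on $d$. For $d=2$ this follows at once from the Cauchy--Schwarz inequality.

\begin{lem}\label{diameter}
Let $V$ be an $N$-island of a $K$-quasiregular mapping $F$ over $B(y,r)$. Then there is a domain $W\subset V$ such that $F(W)=B(y,r/2)$ and
\[
(\diam W)^d\leq c\,(KN)^{d-1}\vol V,
\]
where $c$ depends only on $d$.
\end{lem}

\begin{proof}
We may assume that $B(y,r)=B(0,4)$. Let $W\subset V$ be an island over $B(0,2)$. The function $u=\max\{3-|F|,0\}$ on $V$ has compact support and exceeds $1$ on $W$. By \eqref{area},
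\[
\int_V|\nabla u|^d\leq K\int_V\det F'\leq KN\vol B(0,4).
\]
Let $a,b\in W$ be distinct. Every hyperplane that crosses the segment $[a,b]$ at right angles meets $W$. For almost every such hyperplane $H$, inequality \eqref{morrey} applies on $V\cap H$, and its left-hand side exceeds $1$. Integrating along $[a,b]$ and using H\"older's inequality, we obtain
\[
|a-b|\leq c_0\,(\vol V)^{1/d}\Big(\int_V|\nabla u|^d\Big)^{(d-1)/d}.
\]
The two estimates together prove the lemma.
\end{proof}

\subsection{Backward orbits}

From now on, $f$ is a $K$-quasimeromorphic mapping as in Theorem~\ref{main}. By Theorem~\ref{RM}(a), fewer than $q$ values are taken only finitely often, so $E(f)$ is finite.

\begin{lem}\label{intersection}
We have
\[
J(f)=\bigcap_{w\notin E(f)}\overline{\Om(w)}.
\]
Moreover, $J(f)$ is closed and $f^{-1}(J(f))\subset J(f)$.
\end{lem}

\begin{proof}
Let $w\notin E(f)$ and $Y=\overline{\Om(w)}$. Since $f$ is open, $f^{-1}(Y)\subset Y$, so the last two claims follow from the first. Also $\infty\in Y$, for otherwise $f$ would omit the infinite set $Y$ near $\infty$. Hence both sides of the equation contain $\overline{\Om(\infty)}$.

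Now let $U$ be disjoint from $\overline{\Om(\infty)}$. A point $w$ lies outside $\Op(U)$ exactly when $\Om(w)$ misses $U$, and then all of $\Om(w)$ lies outside $\Op(U)$. As $E(f)$ is finite, it follows that $\Rh^d\setminus\Op(U)$ is finite if and only if $U$ meets $\Om(w)$ for every $w\notin E(f)$. So the two sides also agree outside $\overline{\Om(\infty)}$.
\end{proof}

\section{Proof of Theorem~\ref{main}(i)}

If $\Om(\infty)$ is infinite, then so is $J(f)$ by Definition~\ref{def}. Assume therefore that $\Om(\infty)$ is finite. After conjugating by a translation, we may suppose that $0$ is a pole. Then $f^{-1}(\{0,\infty\})$ is finite, so $f$ omits $0$ and $\infty$ on some ring $A(R,\infty)$.

By Theorem~\ref{RM}(a), both $|f|$ and $1/|f|$ are unbounded near $\infty$. Both satisfy the maximum principle on $A(R,\infty)$, because $f$ is open. Hence their maxima on $\{|x|=r\}$ increase for large $r$, and
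\begin{equation}\label{maxmin}
M(r):=\max_{|x|=r}|f(x)|\to\infty,\qquad \min_{|x|=r}|f(x)|\to0\qquad\text{as }r\to\infty.
\end{equation}
The following facts also appear, in a slightly different form, in the proof of \cite[Proposition~3.3]{NS}.

\begin{lem}\label{nonnormal}
If $r_k\to\infty$ and $1\leq s_k\leq M(r_k)$, then the sequence of mappings $z\mapsto f(r_kz)/s_k$ fails to be normal at some point of $S_0$. Moreover, $M(r)/r\to\infty$ as $r\to\infty$.
\end{lem}

\begin{proof}
If the first claim is false, then a subsequence converges locally uniformly on a thin ring about $S_0$. The limit has a zero on $S_0$ by \eqref{maxmin}, and it also takes a value of modulus at least $1$ there. By Lemma~\ref{hurwitz}, $f$ then has arbitrarily large zeros, which is a contradiction.

If $M(2r_k)\leq4M(r_k)$ for some sequence $r_k\to\infty$, then the mappings $f(r_kz)/M(r_k)$ are eventually bounded by $4$ on $A(1/2,2)$. They are then normal there, contrary to the first claim. So $M(2r)>4M(r)$ for all large $r$, which gives the second claim.
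\end{proof}

Take $D$ from Lemma~\ref{islands} and fix an integer
\[
m>(KD)^{d-1}.
\]
Put $B_y=B(y,|y|/D)$, and let $\frac12B_y$ be the concentric ball of half the radius. The rings $A_l=A(\frac23\cdot 2^l,\frac43\cdot 2^l)$ are pairwise disjoint, and $B_y\subset A_l$ for $y\in S_l$. We shall show that $J(f)$ meets $\overline{A_j}$ for every large $j$, which proves (i).

\medskip
\emph{Step 1: many islands.} For $j<l$, write $j\to l$ if there is $x\in S_j$ such that $B_x$ contains a $D$-island of $f$ over $B_y$ for every $y\in S_l$.

Given an integer $p\geq0$, every large $j$ satisfies $j\to j+p+l$ for some $l\in\{1,\dots,q\}$. Indeed, suppose that infinitely many $j$ do not. By Lemma~\ref{nonnormal}, the corresponding mappings $f(2^jz)/2^{j+p}$ are not normal on $B_x$ for some $x\in S_0$. Applying Lemma~\ref{islands} on $B_x$ and undoing the scaling, we find that one of these $j$ has the property after all.

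Taking $p=0,q,\dots,(m-1)q$, we obtain $j_0$ such that each $j\geq j_0$ satisfies $j\to l$ for at least $m$ values of $l$. We may assume that $A_{j_0}\subset A(R,\infty)$. Fix $j\geq j_0$.

\medskip
\emph{Step 2: small islands.} For each $n\geq1$ there are at least $m^n$ chains $j=l_0\to l_1\to\dots\to l_n$. The open sets
\[
T=\{x\in A_j: f(x)\in A_{l_1},\ \dots,\ f^n(x)\in A_{l_n}\}
\]
belonging to different chains are disjoint. Choose a chain with $\vol T\leq m^{-n}\vol A_j$, and denote its last entry by $l(n)$. Note that $l(n)\geq n$.

Let $y\in S_{l(n)}$ and put $V_n=B_y$. Working backwards along the chain, for $i=n-1,\dots,0$ we find a $D$-island $V_i$ of $f$ over $V_{i+1}$ that lies in $B_x$ for some $x\in S_{l_i}$. Then $V_0\subset T$, and $V_0$ is a $D^n$-island over $B_y$ of the $K^n$-quasiregular mapping $f^n|_{V_0}$. By Lemma~\ref{diameter}, there is a domain $W\subset A_j$ with
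\begin{equation}\label{small}
f^n(W)=\tfrac12B_y\quad\text{and}\quad(\diam W)^d\leq c\left(\frac{(KD)^{d-1}}{m}\right)^n\vol A_j.
\end{equation}
This bound is independent of $y$ and tends to $0$ as $n\to\infty$.

\medskip
\emph{Step 3: a point of the Julia set.} Suppose that $J(f)\cap\overline{A_j}=\varnothing$. By Lemma~\ref{intersection}, each point of $\overline{A_j}$ has a neighbourhood that misses some infinite backward orbit. By compactness, there are $\delta>0$ and finitely many infinite backward orbits $Y_1,\dots,Y_t$ such that every subset of $A_j$ of diameter less than $\delta$ misses one of them.

For large $n$, this applies to all the sets $W$ in \eqref{small}. If $W$ misses $Y_i$, then so does $f^{n+1}(W)=f(\frac12B_y)$. Thus, for every $x\in S_0$ and all large $n$, the mapping $z\mapsto f(2^{l(n)}z)$ omits one of the sets $Y_1,\dots,Y_t$ on $\frac12B_x$. By Theorem~\ref{RM}(b), this sequence of mappings is normal at every point of $S_0$. This contradicts Lemma~\ref{nonnormal} with $s_k=1$, and (i) is proved. \qed

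\section{Proof of Theorem~\ref{main}(ii)--(vi)}

The remaining arguments are of a classical kind (compare \cite[Theorem~5.1]{BN}). They apply whether $\Om(\infty)$ is finite or infinite.

\begin{lem}\label{accumulation}
If $x\in J(f)$ and $w\notin E(f)$, then every neighbourhood of $x$ contains infinitely many points of $\Om(w)$.
\end{lem}

\begin{proof}
Only finitely many points of $\Om(w)$ lie on the orbit $x,f(x),f^2(x),\dots$. This is clear if the orbit is a finite set, as it is when it stops at $\infty$. Otherwise it holds because the orbit passes through $w$ at most once. We can therefore choose $v\in\Om(w)\setminus E(f)$ off the orbit. Then $x\notin\Om(v)$, while $x\in\overline{\Om(v)}$ by Lemma~\ref{intersection}. So $x$ is an accumulation point of $\Om(v)\subset\Om(w)$.
\end{proof}

Parts \textbf{(iv)} and \textbf{(v)} are immediate from Lemma~\ref{intersection}. For \textbf{(vi)}, Lemma~\ref{accumulation} provides a point of $\Om(x)\setminus\{x\}$ in $U$.

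For \textbf{(ii)}, use (i) to choose $w\in J(f)\setminus E(f)$. Then $\Om(w)\subset J(f)$, so by Lemma~\ref{accumulation} the closed set $J(f)$ has no isolated points.

For \textbf{(iii)}, we already know that $f^{-1}(J(f))\subset J(f)$. Conversely, let $x\in J(f)\setminus\{\infty\}$ and $w\notin E(f)$. By Lemma~\ref{accumulation}, $x$ is a limit of points of $\Om(w)\setminus\{w\}$. Their images lie in $\Om(w)$, so $f(x)\in\overline{\Om(w)}$. As $w$ was arbitrary, $f(x)\in J(f)$ by Lemma~\ref{intersection}. Finally, a point $x\in\R^d$ lies in $\Om(\infty)$ exactly when $f(x)$ does, so $J(f)\setminus\Om(\infty)$ is completely invariant. \qed

\begin{thebibliography}{99}

\bibitem{B1} W. Bergweiler, A new proof of the Ahlfors five islands theorem, \emph{J. Anal. Math.} \textbf{76} (1998), 337--347.

\bibitem{B2} W. Bergweiler, Fatou--Julia theory for non-uniformly quasiregular maps, \emph{Ergodic Theory Dynam. Systems} \textbf{33} (2013), 1--23.

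\bibitem{BN} W. Bergweiler and D. A. Nicks, Foundations for an iteration theory of entire quasiregular maps, \emph{Israel J. Math.} \textbf{201} (2014), 147--184.

\bibitem{BD} J.-Y. Briend and J. Duval, Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm{P}^k(\mathbf{C})$, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{93} (2001), 145--159.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ly} M. Yu. Lyubich, Entropy properties of rational endomorphisms of the Riemann sphere, \emph{Ergodic Theory Dynam. Systems} \textbf{3} (1983), 351--385.

\bibitem{MRV} O. Martio, S. Rickman and J. V\"ais\"al\"a, Definitions for quasiregular mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I} \textbf{448} (1969), 1--40.

\bibitem{M} R. Miniowitz, Normal families of quasimeromorphic mappings, \emph{Proc. Amer. Math. Soc.} \textbf{84} (1982), 35--43.

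\bibitem{NS} D. A. Nicks and D. J. Sixsmith, The dynamics of quasiregular maps of punctured space, \emph{Indiana Univ. Math. J.} \textbf{68} (2019), 323--352.

\bibitem{R1} S. Rickman, On the number of omitted values of entire quasiregular mappings, \emph{J. Anal. Math.} \textbf{37} (1980), 100--117.

\bibitem{R2} S. Rickman, \emph{Quasiregular Mappings}, Springer, Berlin, 1993.

\bibitem{SY} D. Sun and L. Yang, Iteration of quasi-rational mapping, \emph{Progr. Natur. Sci. (English Ed.)} \textbf{11} (2001), 16--25.

\bibitem{W} L. Warren, On the iteration of quasimeromorphic mappings, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{168} (2020), 1--11.

\end{thebibliography}

\end{document}
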